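\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Large solutions of any order]{Large solutions for fractional Laplacians of any order, beyond the integrable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $(-\Delta)^\alpha u+|u|^{p-1}u=0$ in a bounded smooth domain $\Omega$, for distributions $u$ supported in $\bar\Omega$, and for all $\alpha>0$ and $p>1$. Let $\beta=2\alpha/(p-1)$. We prove that a solution with the Keller--Osserman rate $\dist(x,\partial\Omega)^{-\beta}$ exists if and only if $\alpha$ is an odd integer or $\sin(\pi\beta)\sin(\pi(\alpha+\beta))<0$. For $\alpha<1$, the known range of exponents is the first of infinitely many intervals. In the others the solutions are not integrable, and as $\alpha\to1$ they recover the classical large solutions that the integrable theory misses. We also solve the fractional Loewner--Nirenberg problem for $\alpha\in(0,1)$ and smooth submanifolds of the sphere of any dimension.
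\end{abstract}

\maketitle

\section{Introduction}

The theory of large solutions goes back to Keller \cite{K} and Osserman \cite{O}. For power nonlinearities, their theorem says that the problem
\begin{equation}\label{KO}
-\Delta u+u^p=0\ \text{ in }\Omega,\qquad \lim_{x\to\partial\Omega}u(x)=+\infty,
\end{equation}
has a solution for every $p>1$. Here and below $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^\infty$. The solution is unique and behaves like $d^{-2/(p-1)}$, where $d$ is the distance to $\partial\Omega$ \cite{BM,V}. The geometric counterpart is the Loewner--Nirenberg problem \cite{LN,AM}. For $N\ge3$, the complement of a closed $k$-dimensional submanifold of $\Sp^N$ carries a complete conformal metric of constant negative scalar curvature exactly when $k>(N-2)/2$.

For the operator $(-\Delta)^\alpha$ with $\alpha\in(0,1)$, Felmer and Quaas \cite{FQ} constructed solutions whose blow-up is forced by the exterior data. Chen, Felmer and Quaas \cite{CFQ} then showed that no forcing is needed. Put
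$$\beta=\frac{2\alpha}{p-1}.$$
They proved that $(-\Delta)^\alpha u+u^p=0$ has exactly one solution that vanishes outside $\Omega$ and is comparable to $d^{-\beta}$, provided that
\begin{equation}\label{old}
1+2\alpha<p<\frac{1+\alpha}{1-\alpha}.
\end{equation}
(In \cite{CFQ} the upper endpoint is expressed through a root $\tau_0(\alpha)$, which equals $\alpha-1$.) Other nonlinearities, operators and singular sets are studied in \cite{A1,A2,BB,CFQ2,CVW}.

These works rely on the maximum principle and on the integrability of $u$, and this leaves three gaps. First, the lower bound in \eqref{old} is just the integrability of $d^{-\beta}$. As $\alpha\to1$ the range \eqref{old} therefore tends to $p>3$ and not to $p>1$, a discrepancy noted in \cite{A2,BB}. Second, the maximum principle fails for $\alpha>1$ \cite{AJS}, and the results we know for higher order equations concern radial solutions \cite{DLS1,DLS2}. Third, the conformal factor in the fractional Loewner--Nirenberg problem is not integrable when $k\ge(N+2\alpha)/2$.

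The aim of this article is to remove both restrictions. For $\alpha>0$ and $p>1$ we consider
\begin{equation}\label{main}
(-\Delta)^\alpha u+|u|^{p-1}u=0\ \text{ in }\Omega,\qquad \supp u\subset\bar\Omega,
\end{equation}
where $(-\Delta)^\alpha$ is the Fourier multiplier $|\xi|^{2\alpha}$. A \emph{solution} is a distribution on $\R^N$, supported in $\bar\Omega$, whose restriction to $\Omega$ lies in $L^p_{loc}(\Omega)$ and which satisfies the equation in $\mathcal D'(\Omega)$. This support condition is the usual form of the Dirichlet condition for pseudodifferential operators, see \cite{Gru}. We say that $u$ has the \emph{Keller--Osserman rate} if, for some $0<c_1\le c_2$,
\begin{equation}\label{rate}
\lim_{s\to0}\frac1s\int_{\{s<d<2s\}}\dist\big(d^\beta u,[c_1,c_2]\big)^p\,dx=0 .
\end{equation}
This holds in particular if $u$ is comparable to $d^{-\beta}$ near $\partial\Omega$.

The solutions we construct have no additional part concentrated on $\partial\Omega$. They are Hadamard finite parts: $\langle u,\varphi\rangle$ is the constant term in the expansion of $\int_{\{d>\varepsilon\}}u\varphi\,dx$ as $\varepsilon\to0$. For $\beta<1$ this is the ordinary integral. For integer $\alpha$ the equation is local, so only the restriction of $u$ to $\Omega$ matters.

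We modify $d$ away from the boundary so that it is smooth and positive in $\Omega$, and we set
$$X=\{v\in H^\alpha(\R^N)\cap L^{p+1}(\R^N):\ v=0\text{ a.e. outside }\Omega\},$$
\begin{equation}\label{kappa}
\kappa(\lambda)=\frac{\Gamma(\lambda+2\alpha)}{\Gamma(\lambda)}\,\frac{\sin\pi(\lambda+\alpha)}{\sin\pi\lambda}.
\end{equation}
The number $\kappa(\beta)$ is finite and negative exactly under the hypothesis
\begin{itemize}
\item[(H)] $\alpha$ is an odd integer, or $\sin(\pi\beta)\sin(\pi(\alpha+\beta))<0$.
\end{itemize}
In that case we put $A=|\kappa(\beta)|^{1/(p-1)}$. Our main result is the following.

\begin{teo}\label{T1}
Let $\alpha>0$ and $p>1$.

\noindent{\bf Existence.} If (H) holds, then \eqref{main} has a solution $u=u_{\alpha,p}$ with the Keller--Osserman rate, of the form
\begin{equation}\label{form}
u=a\,d^{-\beta}+v,\qquad a\in C^\infty(\bar\Omega),\quad a>0\text{ on }\partial\Omega,\quad v\in X.
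\end{equation}
One has $a=A$ on $\partial\Omega$. If $\alpha\le1$ or $(N-2\alpha)p<N+2\alpha$, then $u$ is continuous in $\Omega$ and
\begin{equation}\label{lim}
\lim_{x\to\partial\Omega}d(x)^\beta u(x)=A.
\end{equation}

\noindent{\bf Uniqueness.} If (H) holds, there is no other solution of the form \eqref{form}.

\noindent{\bf Nonexistence.} If (H) fails, then \eqref{main} has no solution with the Keller--Osserman rate.
\end{teo}

\begin{remark}
Part of the theorem concerns ordinary functions. For odd $n$ it gives large solutions of $\Delta^nu=|u|^{p-1}u$ in every bounded smooth domain. For $1<\alpha<2$ it gives integrable large solutions for all $p>(2+\alpha)/(2-\alpha)$. If $\alpha>1$ and $(N-2\alpha)p\ge N+2\alpha$, we do not prove \eqref{lim}; the boundary condition then holds in the sense of \eqref{rate}, and $u-ad^{-\beta}\in H^1_0(\Omega)$. For $\alpha>1$ we make no claim about the sign of $u$ away from the boundary.
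\end{remark}

For $\alpha<1$, hypothesis (H) says that $j-\alpha<\beta<j$ for some integer $j\ge1$, that is,
\begin{equation}\label{windows}
1+\frac{2\alpha}{j}<p<1+\frac{2\alpha}{j-\alpha}.
\end{equation}
The interval $j=1$ is \eqref{old}, and there $u_{\alpha,p}$ is the solution of \cite{CFQ}. The other intervals lie below $1+2\alpha$. They also contain positive solutions, but the uniqueness theorem of \cite{CFQ} does not extend to them.

\begin{teo}[Positive solutions]\label{T2}
Let $\alpha\in(0,1)$ and let \eqref{windows} hold with $j\ge2$. Then \eqref{main} has infinitely many solutions that are smooth and positive in $\Omega$, satisfy \eqref{lim}, and are the finite parts of their restrictions to $\Omega$.
\end{teo}

The next theorem shows that the finite part solutions are the missing nonlocal counterparts of the Keller--Osserman solutions with $p<3$.

\begin{teo}[Classical limit]\label{T3}
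The map $(\alpha,p)\mapsto u_{\alpha,p}\in L^2_{loc}(\Omega)$ is continuous on the open set where $\sin(\pi\beta)\sin(\pi(\alpha+\beta))<0$. In particular, if $p>1$ and $2/(p-1)$ is not an integer, then $u_{\alpha,p}$ exists for all $\alpha$ near $1$ and converges, as $\alpha\to1$, to the solution of \eqref{KO}.
\end{teo}

In the second part we turn to conformal geometry. Let $\alpha\in(0,1)$, $p=\frac{N+2\alpha}{N-2\alpha}$, and let $P_\alpha$ be the conformal fractional Laplacian of the round sphere $(\Sp^N,g_0)$. The metric $u^{4/(N-2\alpha)}g_0$ has fractional curvature $Q_\alpha=u^{-p}P_\alpha u$. The singular fractional Yamabe problem of Gonz\'alez, Mazzeo and Sire \cite{GMS} asks for complete metrics with constant $Q_\alpha$ on the complement of a submanifold $\Lambda$. Since $P_\alpha$ is nonlocal, $u$ has to be extended across $\Lambda$ as a distribution. It is shown in \cite{GMS} that, for polyhomogeneous $u$, positive curvature restricts the dimension $k$ of $\Lambda$ through the sign of
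\begin{equation}\label{GMS}
\Gamma\Big(\frac N4-\frac k2+\frac\alpha2\Big)\Big/\,\Gamma\Big(\frac N4-\frac k2-\frac\alpha2\Big).
\end{equation}
Metrics of positive curvature were constructed in \cite{Ao} for $0<k<(N-2\alpha)/2$; see \cite{BGM} for further references. The quotient \eqref{GMS} keeps changing sign as $k$ grows. We prove that its sign decides the problem of negative curvature for every $k$.

\begin{teo}[Fractional Loewner--Nirenberg problem]\label{T4}
Let $N\ge2$, $\alpha\in(0,1)$, and let $\Lambda\subset\Sp^N$ be a closed smooth submanifold of dimension $k<N$. The following are equivalent.
\begin{itemize}
\item[i)] There is a distribution $u$ on $\Sp^N$ which, on $\Sp^N\setminus\Lambda$, is a smooth positive function comparable to $\dist(\cdot,\Lambda)^{-(N-2\alpha)/2}$ and satisfies
$$P_\alpha u+u^{\frac{N+2\alpha}{N-2\alpha}}=0 .$$
\item[ii)] The quotient \eqref{GMS} is finite and negative, that is, $|k-\frac N2-2i|<\alpha$ for some integer $i\ge0$.
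\end{itemize}
If ii) holds, $u$ can be taken to be the finite part of its restriction to $\Sp^N\setminus\Lambda$. If $i\ge1$, there are infinitely many such solutions.
\end{teo}

The metrics in i) are complete and have $Q_\alpha=-1$. For odd $N$ and $\alpha>1/2$, condition ii) is exactly the Loewner--Nirenberg condition $k>(N-2)/2$. For even $N$ it says that $k-N/2$ is even and nonnegative. When $i=0$ the solution is integrable and can be obtained with barriers as in \cite{CFQ,CFQ2}. The substance of the theorem lies in the range $i\ge1$, and in the necessity of ii) with no assumption on the expansion of $u$ or on its extension.

To prove existence we subtract a formal expansion and then solve a monotone equation for the remainder. Such expansions are familiar for second order equations \cite{ACF,M}, and the action of a pseudodifferential operator on them is given by the conormal calculus \cite[\S18.2]{H}, as in \cite{GMS}. The key point is that, for every $\alpha$, no resonance occurs before the expansion reaches the energy space. Positivity in the non-integrable range does not follow from the maximum principle. We obtain it by adding a lower order singularity of large mass.

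The paper is organized as follows. Section 2 fixes the setting and gives two existence results for the remainder. Section 3 contains the estimates near the singular set and the approximate solutions. The existence statements are proved in Section 4, uniqueness and Theorem \ref{T3} in Section 5, and the non-existence statements in Section 6.

\section{Preliminaries and existence theorems}

We write $f(z)=|z|^{p-1}z$ and note that $\beta p=\beta+2\alpha$. We treat two settings together.
\begin{itemize}
\item[(D)] $M=\R^N$, $\cO=\Omega$, $\Sigma=\partial\Omega$, $m=1$, $\cC=(0,\infty)$, and $P=(-\Delta)^\alpha$ with $\alpha>0$.
\item[(S)] $M=\Sp^N$, $\cO=\Sp^N\setminus\Lambda$, $\Sigma=\Lambda$, $m=N-k$, $\cC=\R^m\setminus\{0\}$, and $P=P_\alpha$ with $\alpha\in(0,1)$. Here $p=\frac{N+2\alpha}{N-2\alpha}$, so $\beta=\frac N2-\alpha$.
\end{itemize}
Functions on $\cO$ are extended by zero. Let $r$ be smooth and positive in $\cO$ and equal to $\dist(\cdot,\Sigma)$ near $\Sigma$; in (D), $r=d$. Near $\Sigma$ we use local Fermi coordinates $x=(y,t)\in\R^{N-m}\times\R^m$, in which $\cO=\{t\in\cC\}$ and $r=|t|$. We put $\omega=t/|t|$ and denote the dual variables by $(\eta,\tau)$. We fix a small $r_0>0$ and a smooth cut-off $\chi(r)$, supported in $\{r<r_0\}$ and equal to $1$ near $\Sigma$.

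In both settings $P$ is a symmetric classical pseudodifferential operator of order $2\alpha$. Its principal symbol equals $|\tau|^{2\alpha}$ when $t=0$ and $\eta=0$. If $\alpha<1$, then
\begin{equation}\label{kernel}
Pw(x)=Q_0w(x)+c_{N,\alpha}\,\mathrm{p.v.}\int_M\frac{w(x)-w(z)}{|x-z|^{N+2\alpha}}\,dz,
\end{equation}
with $c_{N,\alpha}>0$, $Q_0=0$ in (D) and $Q_0>0$ in (S).

Let $h$ be a smooth function of $(y,\omega)$. The distribution $\chi r^{-\lambda}h$, defined for $\re\lambda<m$, continues holomorphically to $\lambda\notin m+\N_0$, where $\N_0=\{0,1,\dots\}$. The continuation is the finite part, and it is $\chi$ times a distribution homogeneous in $t$ \cite[\S3.2]{H}. Derivatives in $\lambda$ give the finite parts of terms with powers of $\log r$. We identify a finite sum of such terms and an integrable function with its finite part.

For $\re\lambda>-2\alpha$, the Fourier transforms of homogeneous distributions give
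\begin{equation}\label{model}
(-\Delta_t)^\alpha\big(|t|^{-\lambda}h(\omega)\big)=|t|^{-\lambda-2\alpha}I(\lambda)h\quad\text{in }\cC .
\end{equation}
In (D) we use $\widehat{t_+^{-\lambda}}=\Gamma(1-\lambda)e^{-i\pi(1-\lambda)\sgn(\tau)/2}|\tau|^{\lambda-1}$ for $\tau\ne0$. Then $I(\lambda)$ is multiplication by $\pi^{-1}\Gamma(1-\lambda)\Gamma(\lambda+2\alpha)\sin\pi(\lambda+\alpha)$, which is the function $\kappa(\lambda)$ of \eqref{kappa}. In (S), by Bochner's formula, $I(\lambda)$ acts on spherical harmonics of degree $\ell$ as multiplication by
\begin{equation}\label{kl}
\kappa_\ell(\lambda)=4^\alpha\,\frac{\Gamma(\frac{\lambda+\ell}2+\alpha)}{\Gamma(\frac{\lambda+\ell}2)}\,\frac{\Gamma(\frac{m-\lambda+\ell}2)}{\Gamma(\frac{m-\lambda+\ell}2-\alpha)} .
\end{equation}
In (S) we write $\kappa=\kappa_0$. Then $\kappa(\beta)$ is a positive multiple of \eqref{GMS}, so it is finite and negative exactly under condition ii) of Theorem \ref{T4}. That condition excludes the case $\alpha=1/2$ with $N$ odd, so it implies that $\beta$ is not an integer. It also gives $\beta<m$ for $i=0$ and $\beta>m$ for $i\ge1$.

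We shall use the interior estimate
\begin{equation}\label{int}
\|w\|_{H^{2\alpha,q}(B_{R'})}\le C\Big(\|(-\Delta)^\alpha w\|_{L^q(B_R)}+\int_{\R^N}\frac{|w|\,dx}{(1+|x|)^{N+2\alpha}}\Big),
\end{equation}
valid for $\alpha>0$, $1<q<\infty$ and $R'<R$. It follows by applying a parametrix to a cut-off of $w$, because off the diagonal the kernel of $(-\Delta)^\alpha$ is a multiple of $|x-z|^{-N-2\alpha}$. By \eqref{int} and Schauder estimates, a locally bounded solution of $Pu+f(u)=0$ belongs to $C^{2\alpha+\gamma}_{loc}(\cO)$ for some $\gamma>0$, and it is smooth where it is positive.

Given a continuous function $U$ on $\cO$ comparable to $r^{-\beta}$, put $g(x,z)=f(U(x)+z)-f(U(x))$. Then
\begin{equation}\label{g}
c\,(r^{-2\alpha}|z|+|z|^p)\le g(x,z)\sgn z\le C(r^{-2\alpha}|z|+|z|^p).
\end{equation}
If $U$ is extended to a distribution and $E=PU+f(U)$ in $\cO$, then $u=U+v$ is a solution if and only if
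\begin{equation}\label{rem}
Pv+g(x,v)+E=0\quad\text{in }\cO .
\end{equation}

\begin{proposition}\label{P21}
In (D), assume that $d^\alpha E\in L^2(\Omega)$. Then \eqref{rem} has exactly one solution $v\in X$, and
\begin{equation}\label{energy}
\|(-\Delta)^{\alpha/2}v\|_{L^2}^2+\int_\Omega\big(d^{-2\alpha}v^2+|v|^{p+1}\big)dx\le C\|d^\alpha E\|_{L^2}^2,
\end{equation}
where $C$ depends only on the constant $c$ in \eqref{g}. If $\alpha\le1$ and $|E|\le Cd^{-2\alpha}$, then $v$ is bounded.
\end{proposition}

\begin{proof}
The space $X$ is reflexive, $C_c^\infty(\Omega)$ is dense in it, and Hardy's inequality $\|d^{-\alpha}v\|_{L^2}\le C\|v\|_{H^\alpha(\R^N)}$ holds on $X$, see \cite[\S1.4]{Gri}. By \eqref{g}, the functional
$$v\mapsto\frac12\|(-\Delta)^{\alpha/2}v\|_{L^2}^2+\int_\Omega\Big(\int_0^{v}g(x,z)\,dz+Ev\Big)dx$$
is of class $C^1$, strictly convex and coercive on $X$. By density, its critical points are the solutions of \eqref{rem} in $X$. Testing with $v$ gives \eqref{energy}.

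For the last assertion, choose $B$ with $g(x,B)>|E|$ in $\Omega$ and test with $(v-B)_+\in X$. Since $\alpha\le1$, we have $\langle Pv,(v-B)_+\rangle\ge0$, and so $v\le B$. The lower bound is obtained in the same way.
\end{proof}

The second result is a variant of \cite[Theorem 2.6]{CFQ}.

\begin{proposition}\label{P22}
Let $\alpha<1$ and let $E$ be continuous in $\cO$. Let $\underline w\le\bar w$ be a sub-solution and a super-solution of \eqref{rem} in $L^1(\cO)\cap C^\infty(\cO)$. Then \eqref{rem} has a solution $w$ with $\underline w\le w\le\bar w$. Moreover, $w\ge W$ for every $W\in L^1(\cO)\cap C^\infty(\cO)$ such that $W\le\bar w$ and $W$ is a sub-solution on the set $\{W>\underline w\}$.
\end{proposition}

\begin{proof}
Let $\cO_n=\{r>1/n\}$. Truncate $g(x,\cdot)$ outside a bounded interval that contains the values of $\underline w$ and $\bar w$ on $\cO_n$. Minimizing a convex functional, we find a solution $w_n$ of the truncated equation in $\cO_n$ such that $w_n-\bar w$ lies in $H^\alpha(M)$ and vanishes outside $\cO_n$.

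If $z\in L^1(\cO)\cap H^\alpha_{loc}(\cO)$ and $z\le0$ outside $\cO_n$, then \eqref{kernel} gives $\langle Pz,z_+\rangle\ge\langle Pz_+,z_+\rangle$, and this is positive unless $z_+=0$. We apply this, with the monotonicity of $g$, to $w_n-\bar w$ and $\underline w-w_n$. It follows that $\underline w\le w_n\le\bar w$, so the truncation is inactive. Applying it to $W-w_n$ and $w_{n+1}-w_n$, we get $W\le w_{n+1}\le w_n$. By dominated convergence, $w=\lim w_n$ is the required solution.
\end{proof}

\section{Some estimates}

We first compute the action of $P$ on powers of the distance.

\begin{lemma}\label{L31}
Let $\lambda\in\mathbb C\setminus(m+\N_0)$, $\delta>0$ and $J\in\N_0$ satisfy $\re\lambda+2\alpha<J+\delta$ and, if $J\ge1$, $\re\lambda+2\alpha>J-1$. Then, for every smooth $h(y,\omega)$, we have in $\cO$ near $\Sigma$
\begin{equation}\label{exp}
P(\chi r^{-\lambda}h)=\sum_{0\le j<J}r^{j-\lambda-2\alpha}h_j(y,\omega)+O(r^{-\delta}),\qquad h_0=I(\lambda)h .
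\end{equation}
The $h_j$ are smooth, linear and continuous in $h$, and holomorphic in $\lambda$. The remainder estimate is locally uniform in $\lambda$ and $h$. In (D), the $h_j$ are also continuous in $\alpha$, and the estimate is locally uniform in $\alpha$. If $\alpha$ is an integer, \eqref{exp} holds for $\lambda\in m+\N_0$ as well.
\end{lemma}

\begin{proof}
The last assertion follows by differentiation. For the others, a partition of unity allows us to assume that $h$ is supported in a chart. There $P$ is, up to a smoothing operator, the operator with a classical symbol $\sigma(x,\eta,\tau)$.

The Fourier transform of $\chi|t|^{-\lambda}h$ is rapidly decreasing in $\eta$. For $|\tau|\ge1$ it differs by a rapidly decreasing function from a function $\Theta(\eta,\tau)$ that is smooth for $\tau\ne0$, homogeneous of degree $\lambda-m$ in $\tau$ and rapidly decreasing in $\eta$ \cite[Theorems 7.1.16 and 7.1.18]{H}. Fix an integer $L>\re\lambda+2\alpha$ with $L\ge J$. Taylor expansion of the homogeneous parts of $\sigma$ at $\eta=0$ gives, for $|\tau|\ge1$,
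$$\sigma(x,\eta,\tau)=\sum_{j<L}\sigma_j(x,\eta,\tau)+O\big((1+|\eta|)^{C}|\tau|^{2\alpha-L}\big).$$
Here $\sigma_j$ is a polynomial in $\eta$ and is homogeneous of degree $2\alpha-j$ in $\tau$, and $\sigma_0=|\tau|^{2\alpha}$ at $t=0$. The product of the error term with $\Theta$ is absolutely integrable. Integrating in $\eta$, we obtain
$$P(\chi r^{-\lambda}h)(x)=\sum_{j<L}\int_{\R^m}e^{it\cdot\tau}\zeta(\tau)b_j(x,\tau)\,d\tau+O(1).$$
The function $b_j$ is smooth in $x$ and in $\tau\ne0$, and homogeneous of degree $\lambda+2\alpha-j-m$ in $\tau$. The smooth function $\zeta$ vanishes near $0$ and equals $1$ for large $|\tau|$.

If $j\ge J$, then $\zeta b_j$ is a symbol of order $\delta-m$, so the integral is $O(|t|^{-\delta})$. If $j<J$, then $b_j$ is integrable near $\tau=0$, and removing $\zeta$ changes the integral by $O(1)$. The integral becomes $|t|^{j-\lambda-2\alpha}$ times a smooth function of $x$ and $\omega$. Taylor expansion of this function in the $t$-component of $x$ gives \eqref{exp}, and \eqref{model} identifies $h_0$.

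Each step is holomorphic in $\lambda$ and involves finitely many seminorms of $h$, of the symbol and of the smoothing kernel. For $(-\Delta)^\alpha$, the homogeneous parts of the symbol and the smoothing kernel are continuous in $\alpha$, and the symbol estimates are locally uniform in $\alpha$. This gives the stated dependence on the parameters.
\end{proof}

Next we consider test functions that concentrate near $\Sigma$. Let $\phi(y)$ be smooth with compact support in a chart of $\Sigma$, let $\psi\in C_c^\infty(\cC)$, and put
\begin{equation}\label{test}
\varphi_s(x)=\phi(y)\psi(t/s),\qquad \Psi=(-\Delta_t)^\alpha\psi .
\end{equation}
The function $\Psi$ is smooth on $\R^m$ and is $O(|t|^{-m-2\alpha})$ at infinity.

\begin{lemma}\label{L32}
For small $s$ we have, in the full tubular neighborhood $\{|t|<r_0\}$,
$$P\varphi_s=s^{-2\alpha}\phi(y)\Psi(t/s)+R_s,\qquad |\partial_y^\mu\partial_t^\nu R_s|\le C_{\mu\nu}\,s^m(s+|t|)^{1-m-2\alpha-|\nu|}.$$
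On compact sets disjoint from $\Sigma$, $P\varphi_s=O(s^m)$.
\end{lemma}

\begin{proof}
A smoothing operator maps $\varphi_s$ to a function that is $O(s^m)$ with all its derivatives. Up to such terms, integration in $\eta$ gives
$$P\varphi_s(x)=(2\pi)^{-m}s^m\int_{\R^m}e^{it\cdot\tau}b(x,\tau)\hat\psi(s\tau)\,d\tau .$$
For $|\tau|\ge1$ we have $b=\phi(y)|\tau|^{2\alpha}+b_0+\sum_it_ib_i$, where $b_0$ is a symbol in $\tau$ of order $2\alpha-1$ and the $b_i$ are symbols of order $2\alpha$. The first term gives $s^{-2\alpha}\phi\Psi(t/s)$, and bounded frequencies contribute $O(s^m)$.

If $b'$ is a symbol of order $n>-m$, then
$$\Big|\int e^{it\cdot\tau}b'(x,\tau)\hat\psi(s\tau)\,d\tau\Big|\le C(s+|t|)^{-m-n}.$$
Indeed, taking absolute values gives the bound $Cs^{-m-n}$. The bound $C|t|^{-m-n}$ holds because $b'\hat\psi(s\,\cdot)$ is a symbol of order $n$, uniformly in $s$. We apply this to $b_0$ and to the $b_i$. A derivative in $y$ preserves the order, and a derivative in $t$ raises it by at most one.
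\end{proof}

We can now construct the approximate solutions.

\begin{proposition}\label{P31}
Assume that $\kappa(\beta)$ is finite and negative, and let $A^{p-1}=-\kappa(\beta)$.

$(i)$ In (D), there is $a\in C^\infty(\bar\Omega)$, with $a\ge A/2$ in $\Omega$ and $a=A$ on $\partial\Omega$, such that $U=ad^{-\beta}$ satisfies $|PU+U^p|\le Cd^{-\alpha}$ in $\Omega$.

$(ii)$ In (S), there is $U\in C^\infty(\cO)$, with $U\ge\frac A2r^{-\beta}$, such that $|PU+U^p|\le Cr^{-2\alpha}$ in $\cO$. Near $\Sigma$,
$$U=r^{-\beta}\Big(A+\sum_{1\le j<\beta}r^jH_j(\log r,y,\omega)\Big),$$
where the $H_j$ are polynomials in $\log r$ with smooth coefficients.
\end{proposition}

\begin{proof}
$(i)$ Let $a\in C^\infty(\bar\Omega)$ be any function positive on $\partial\Omega$, with Taylor series $\sum a_j(y)d^j$. Apply Lemma \ref{L31} to the terms $a_jd^{j-\beta}$. A Taylor remainder of high order, extended by zero, is regular enough to have a bounded image under $P$. We obtain
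\begin{equation}\label{ej}
P(ad^{-\beta})+f(ad^{-\beta})=\sum_{0\le j<\beta+\alpha}e_j(y)\,d^{j-\beta-2\alpha}+O(d^{-\alpha}),
\end{equation}
where
\begin{equation}\label{rec}
e_0=\kappa(\beta)a_0+a_0^p,\qquad e_j=\big(\kappa(\beta-j)+pa_0^{p-1}\big)a_j+F_j\quad(j\ge1),
\end{equation}
and $F_j\in C^\infty(\partial\Omega)$ depends only on $a_0,\dots,a_{j-1}$. The equation $e_0=0$ forces $a_0=A$. Now \eqref{kappa} gives
$$\kappa(\lambda)=\frac{\lambda}{\lambda+2\alpha}\,\kappa(\lambda+1),\qquad\text{and}\qquad \Big|\frac\lambda{\lambda+2\alpha}\Big|<1\ \text{ for }\lambda>-\alpha .$$
Hence $|\kappa(\beta-j)|\le|\kappa(\beta)|=A^{p-1}$ for $j<\beta+\alpha$, and therefore
\begin{equation}\label{nonres}
\kappa(\beta-j)+pA^{p-1}\ge(p-1)A^{p-1}>0\qquad\text{for }1\le j<\beta+\alpha .
\end{equation}
Thus the equations $e_j=0$ determine the coefficients $a_j$, $j<\beta+\alpha$, uniquely. We take $a=A+\chi_1(d)\sum_{1\le j<\beta+\alpha}a_jd^j$, where $\chi_1$ is a cut-off whose support is so small that $a\ge A/2$.

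$(ii)$ Put $\lambda_j=\beta-j$ for $1\le j<\beta$. These numbers are positive and are not integers. The functions $r^{-\lambda_j}H(\log r,y,\omega)$, with $H$ a polynomial in $\log r$, are exactly the residues $\Res_{\lambda=\lambda_j}r^{-\lambda}F(\lambda)$, where $F$ is meromorphic near $\lambda_j$ with values in the smooth functions of $(y,\omega)$. Integrating \eqref{exp} over a small circle around $\lambda_j$, we find
$$P\big(\chi\Res_{\lambda=\lambda_j}r^{-\lambda}F\big)=\Res_{\lambda=\lambda_j}r^{-\lambda-2\alpha}I(\lambda)F+\sum_{n\ge1}r^{n-\lambda_j-2\alpha}\tilde H_n+O(r^{-2\alpha}),$$
where the sum is finite and the $\tilde H_n$ are polynomials in $\log r$.

The choice of $A$ cancels the term of order $r^{-\beta-2\alpha}$ in $PU+U^p$. Suppose that $H_1,\dots,H_{j-1}$ cancel the terms of lower index than $j$, and write the error of index $j$ as $\Res_{\lambda=\lambda_j}r^{-\lambda-2\alpha}G(\lambda)$. We cancel it by taking
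$$F=-\big(I(\lambda)+pA^{p-1}\big)^{-1}G .$$
This inverse is meromorphic near $\lambda_j$ as an operator on smooth functions. Indeed, by \eqref{kl}, $\kappa_\ell(\lambda)\sim\ell^{2\alpha}$ as $\ell\to\infty$, uniformly near $\lambda_j$, and each $\kappa_\ell$ is a nonconstant meromorphic function.

When all indices $j<\beta$ have been treated, the error is $O(r^{-2\alpha})$, because $\beta$ is not an integer. We cut off the terms with $j\ge1$ as in $(i)$.
\end{proof}

\section{Proof of existence results}

In this section $U$ is the function of Proposition \ref{P31} and $E=PU+U^p$.

\begin{proof}[Proof of Theorem \ref{T1} (Existence)]
Proposition \ref{P21} gives $v\in X$ such that $u=U+v$ solves \eqref{main}. Hypothesis (H) implies $\alpha+\beta>1$, so $\beta(p+1)=2(\alpha+\beta)>1$. By H\"older's inequality,
$$\frac1s\int_{\{s<d<2s\}}|d^\beta v|^p\,dx\le Cs^{p(\beta-\frac1{p+1})}\to0 .$$
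Thus \eqref{rate} holds with $c_1=c_2=A$. If $\alpha\le1$, then $v$ is bounded by Proposition \ref{P21}. Hence $u$ is continuous in $\Omega$ and \eqref{lim} holds.

Assume now that $(N-2\alpha)p<N+2\alpha$, that is, $\vartheta=\alpha+\beta-N/2>0$. For $x_0\in\Omega$, let $\rho=\dist(x_0,\partial\Omega)/4$ and $w(x)=\rho^\beta v(x_0+\rho x)$. Since $d(x_0+\rho x)\le C\rho(1+|x|)$ whenever $x_0+\rho x\in\Omega$, estimate \eqref{energy} gives
$$\int_{\R^N}\Big(\frac{w^2}{(1+|x|)^{2\alpha}}+|w|^{p+1}\Big)dx\le C\rho^{2\vartheta}.$$
By the Cauchy--Schwarz inequality, the last integral in \eqref{int} is at most $C\rho^\vartheta$. Also, by \eqref{g} and \eqref{rem},
$$|(-\Delta)^\alpha w|\le C\big(|w|+|w|^p+\rho^{\alpha+\beta}\big)\quad\text{in }B_2 .$$
We apply \eqref{int} and the Sobolev embedding repeatedly on shrinking balls. Each step improves $L^q$ to $L^{q'}$ for any finite $q'$ with $1/q'\ge p/q-2\alpha/N$, or to continuity if $p/q<2\alpha/N$. The initial exponent $p+1$ is larger than $N(p-1)/(2\alpha)$, because $\vartheta>0$. So after a fixed number of steps we find that $w$ is continuous in $B_1$ and that $\|w\|_{L^\infty(B_1)}\to0$ as $\rho\to0$, uniformly in $x_0$. This proves \eqref{lim}.
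\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and of the existence part of Theorem \ref{T4}]
Here $\alpha<1$ and $|E|\le Cr^{-2\alpha}$ in both settings. We look for $w\in L^1(\cO)$ that solves \eqref{rem} and makes $u=U+w$ positive.

For $z\ge0$ and $B>0$ we have $|g(x,z\pm B)-g(x,z)|\ge cBr^{-2\alpha}$. Fix $B$ so that the right hand side is at least $|E|$. Since $P1_{\cO}\ge0$ in $\cO$, we have, at any point where a function $W$ is nonnegative,
\begin{equation}\label{shift}
\begin{aligned}
PW+g(x,W)\le0&\ \Longrightarrow\ W-B\text{ is a sub-solution of }\eqref{rem},\\
PW+g(x,W)\ge0&\ \Longrightarrow\ W+B\text{ is a super-solution of }\eqref{rem}.
\end{aligned}
\end{equation}
In particular, $-B$ is a sub-solution and $B$ is a super-solution.

If $\beta<m$, Proposition \ref{P22} gives a bounded $w$. Then $u$ is integrable and tends to $+\infty$ at $\Sigma$. At a nonpositive minimum we would have $Pu<0$ by \eqref{kernel}, and $f(u)\le0$, which is impossible. So $u>0$. From now on we assume $\beta>m$.

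\smallskip
{\bf Step 1: the linearized operator.} Let $V=pA^{p-1}$. On $(0,m)$ the function $\kappa$ is continuous, with $\kappa(0^+)\ge0$ and $\kappa(m^-)=-\infty$. Let $\lambda$ be the least root of $\kappa+V=0$ in $(0,m)$. Put $\theta=\min\{1/2,2\alpha\}$ and fix
$$0<\epsilon<\min\{\theta,\lambda,\beta-\lambda\}.$$
Then $\kappa(\lambda-\epsilon)+V>0$. By Lemma \ref{L31} we have, near $\Sigma$,
\begin{equation}\label{lin}
|(P+Vr^{-2\alpha})r^{-\lambda}|\le Cr^{\theta-\lambda-2\alpha},\qquad (P+Vr^{-2\alpha})r^{\epsilon-\lambda}\ge c\,r^{\epsilon-\lambda-2\alpha}.
\end{equation}
Since $U=Ar^{-\beta}(1+O(r^{1/2}))$, convexity and Taylor's formula give
\begin{equation}\label{glin}
\begin{aligned}
g(x,z)&\ge r^{-2\alpha}z\,(V-Cr^\theta)&&\text{for }z\ge0,\\
g(x,z)&\le r^{-2\alpha}z\,(V+Cr^\theta+Cr^\beta z)&&\text{for }0\le z\le U .
\end{aligned}
\end{equation}

{\bf Step 2: barriers.} For small $\gamma,s>0$, put $K=\gamma s^{\lambda-\beta}$ and
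$$W_-=Kr^{-\lambda}\big(1-(r/s)^\epsilon\big),\qquad W_+=Kr^{-\lambda}(1+r^\epsilon).$$
Both functions are integrable, and $W_-\le W_+$. The set where $W_->0$ is $\{r<s\}$. On it we have $r^\beta W_-\le\gamma(r/s)^{\beta-\lambda}$, so $W_-\le U$ if $\gamma\le A/2$. By \eqref{lin} and \eqref{glin},
$$PW_-+g(x,W_-)\le Kr^{-\lambda-2\alpha}\big[Cr^\theta+C\gamma(r/s)^{\beta-\lambda}-c(r/s)^\epsilon\big]\quad\text{in }\{r<s\}.$$
The bracket is at most $(r/s)^\epsilon(Cs^\theta+C\gamma-c)$. We fix $\gamma$ so small that this is negative for all small $s$. Then $W_--B$ is a sub-solution in $\{r<s\}$, by \eqref{shift}.

In the same way, since $\epsilon<\theta$, we have near $\Sigma$
$$PW_++g(x,W_+)\ge Kr^{-\lambda-2\alpha}(cr^\epsilon-Cr^\theta)\ge0 .$$
On compact subsets of $\cO$, $g(x,z)\to+\infty$ uniformly as $z\to+\infty$. So $W_++B'$ is a super-solution in all of $\cO$ for some $B'\ge B$. Proposition \ref{P22}, with $\underline w=-B$, gives a solution $w=w_s$ of \eqref{rem} such that
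\begin{equation}\label{sand}
\max\{W_-,0\}-B\le w_s\le W_++B' .
\end{equation}
In particular $r^\lambda w_s\to K$ at $\Sigma$. Hence different values of $s$ give different solutions $u=U+w_s$, and all of them satisfy $r^\beta u\to A$.

\smallskip
{\bf Step 3: positivity.} Fix $r_1$, independent of $s$, with $U>B$ on $\{r\le r_1\}$. Then $u>0$ on this set. Suppose that $u$ is not positive in $\cO$. Then it attains a minimum $u(x_0)\le0$ with $r(x_0)>r_1$, and $Pu(x_0)=-f(u(x_0))\ge0$.

Let $\chi_1$ be a cut-off with values in $[0,1]$, equal to $1$ near $\Sigma$ and supported in $\{r<r_1/2\}$. Write
$$u=\chi_1(U-B)+Z,\qquad Z=(1-\chi_1)(U-B)+w_s+B .$$
The first term is a fixed distribution supported away from $\{r\ge r_1\}$. So $P(\chi_1(U-B))(x_0)\le C$, with $C$ independent of $s$. The function $Z$ is integrable, equals $u$ on $\{r>r_1/2\}$, and satisfies $Z\ge\max\{W_-,0\}$ on $\{r\le r_1\}$ by \eqref{sand}. Hence $Z$ attains its minimum over $M$ at $x_0$, with $Z(x_0)\le0$. By \eqref{kernel},
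$$PZ(x_0)\le-c\int_{\{r<s\}}W_-\,dx\le-c\,\gamma s^{m-\beta}.$$
We conclude that $0\le C-c\gamma s^{m-\beta}$. This is false for small $s$, since $\beta>m$. So $u$ is positive, and hence smooth, for all small $s$.
\end{proof}

\section{Proof of uniqueness results and of the classical limit}

In this section we work in the setting (D).

\begin{proof}[Proof of Theorem \ref{T1} (Uniqueness)]
Let $\tilde u=\tilde ad^{-\beta}+\tilde v$ be a solution of the form \eqref{form}. We first show that the equation determines the leading Taylor coefficients of $\tilde a$. Let $\tilde E$ be the left hand side of \eqref{ej} for $\tilde a$, and let $\tilde e_j$ be its coefficients. The equation reads
$$\tilde E=-P\tilde v-\big(f(\tilde ad^{-\beta}+\tilde v)-f(\tilde ad^{-\beta})\big)\quad\text{in }\Omega .$$
The last bracket is bounded by $C(d^{-2\alpha}|\tilde v|+|\tilde v|^p)$. By Hardy's inequality, $\tilde E$ therefore defines a continuous linear functional on $X$.

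Take $\varphi_s$ as in \eqref{test}. Interpolation between integer orders gives $\|\varphi_s\|_{H^\alpha}\le Cs^{1/2-\alpha}$. Also $\|\varphi_s\|_{L^{p+1}}\le Cs^{1/(p+1)}\le Cs^{1/2-\alpha}$, because $\alpha+\beta>1/2$. Thus $s^{\alpha-1/2}\varphi_s$ is bounded in $X$. The supports shrink to $\partial\Omega$, so it tends weakly to zero. Consequently
$$\int_\Omega\tilde E\varphi_s\,dx=o(s^{1/2-\alpha}).$$
Suppose that $\tilde e_j\not\equiv0$ for some $j\le\alpha+\beta-1/2$, and take the least such $j$. For suitable $\phi$ and $\psi$, \eqref{ej} shows that the integral is asymptotic to a nonzero multiple of $s^{j+1-\beta-2\alpha}$. This is a contradiction, since $j+1-\beta-2\alpha\le1/2-\alpha$.

So $\tilde e_j=0$ for all $j\le\alpha+\beta-1/2$. By \eqref{rec} and \eqref{nonres}, the functions $\tilde a$ and $a$ have the same Taylor coefficients in this range, where $a$ is given by Proposition \ref{P31}. Hence $(\tilde a-a)d^{-\beta}=b\,d^\mu$, with $b\in C^\infty(\bar\Omega)$ and $\mu>\alpha-1/2$. In a dyadic partition of unity, the piece of $b\,d^\mu$ at distance $s$ from $\partial\Omega$ has norm $O(s^{\mu+1/2-\alpha})$ in $X$. These norms are summable, so $b\,d^\mu\in X$. Therefore $\tilde u-U\in X$, and Proposition \ref{P21} gives $\tilde u=u_{\alpha,p}$.
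\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(\alpha_n,p_n)\to(\alpha,p)$ in the given open set, so that $\beta$ is not an integer. Let $J$ be the least integer with $J\ge\alpha+\beta$. For large $n$,
$$\alpha_n+\beta_n-\tfrac14<J<\alpha_n+\beta_n+1 .$$
By \eqref{nonres}, we can carry out the construction of Proposition \ref{P31} $(i)$ for $(\alpha_n,p_n)$, with the indices $j<J$ and a common cut-off. By Lemma \ref{L31}, the resulting functions $a^{(n)}$ converge to $a$ in $C^\infty(\bar\Omega)$. The approximate solutions $U_n=a^{(n)}d^{-\beta_n}$ converge to $U$ in $\mathcal D'(\R^N)$ and locally uniformly in $\Omega$. Their errors satisfy $|E_n|\le Cd^{-\alpha_n-1/4}$, with $C$ independent of $n$.

Proposition \ref{P21} and the uniqueness just proved show that $u_{\alpha_n,p_n}=U_n+v_n$, where the left hand side of \eqref{energy} is bounded uniformly in $n$. In particular $v_n$ is bounded in $H^{\alpha/2}(\R^N)$. Along a subsequence, $v_n\to v$ in $L^2$ and almost everywhere. Fatou's lemma, applied to $\hat v_n$ and to $v_n$, gives $v\in X$. The functions $|v_n|^{p_n}$ are uniformly integrable, so the nonlinear terms converge in $L^1_{loc}(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$, we have $(-\Delta)^{\alpha_n}\varphi\to(-\Delta)^\alpha\varphi$ with all derivatives. Hence $U+v$ solves \eqref{main}, and it equals $u_{\alpha,p}$ by uniqueness. The whole sequence therefore converges.

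Finally, $u_{1,p}$ is a classical solution that satisfies \eqref{lim}. It is positive by the maximum principle, so it is the solution of \eqref{KO}.
\end{proof}

\section{Proof of the non-existence results}

The non-existence part of Theorem \ref{T1}, and the implication from i) to ii) in Theorem \ref{T4}, are both contained in the following proposition.

\begin{proposition}\label{P61}
In (D) or (S), let $u$ be a distribution on $M$ supported in $\bar\cO$. Assume that $u\in L^p_{loc}(\cO)$, that $Pu+f(u)=0$ in $\cO$, and that for some $0<c_1\le c_2$
\begin{equation}\label{rate2}
\lim_{s\to0}s^{-m}\int_{\{s<r<2s\}}\dist\big(r^\beta u,[c_1,c_2]\big)^p\,dx=0 .
\end{equation}
Then $\kappa(\beta)$ is finite and negative.
\end{proposition}

\begin{proof}
Take $\varphi_s$ and $\Psi$ as in \eqref{test}, and put $\Phi_s=s^{\beta+2\alpha-m}P\varphi_s$. The equation gives
\begin{equation}\label{F}
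\langle u,\Phi_s\rangle=-F(s),\qquad F(s)=s^{\beta+2\alpha-m}\int_{\cO}f(u)\varphi_s\,dx .
\end{equation}
By \eqref{rate2}, $F$ is bounded. Moreover $\liminf_{s\to0}F(s)>0$ if $\phi$ and $\psi$ are nonnegative and not identically zero. Also,
\begin{equation}\label{shell}
\int_{\{s<r<2s\}}|u|\,dx\le Cs^{m-\beta}.
\end{equation}

{\bf Step 1: the part of $u$ in $\cO$.} Let $q$ be the integer part of $\beta-m$ if $\beta\ge m$, and let $q=-1$ otherwise. Denote by $T$ the Taylor polynomial of degree $q$ in $t$ at $t=0$, with $T=0$ if $q=-1$. Since $q+1>\beta-m$, \eqref{shell} shows that
$$\langle u_1,\Phi\rangle=\int_{\cO}u\,\big(\Phi-1_{\{r<r_0\}}T\Phi\big)\,dx$$
defines a distribution. The difference $u_2=u-u_1$ is supported on $\Sigma$. We claim that
\begin{equation}\label{u1}
\langle u_1,\Phi_s\rangle=s^{\beta-m}\int_{\{r<r_0\}}u\,\phi(y)\,(\Psi-T\Psi)(t/s)\,dx+o(1)=O(|\log s|).
\end{equation}
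The region $\{r\ge r_0\}$ contributes $O(s^{\beta+2\alpha})$. Put $\tilde R_s=s^{\beta+2\alpha-m}R_s$ and $\rho=r/s$. Lemma \ref{L32} gives
$$|\tilde R_s-T\tilde R_s|\le Cs^{\beta-m+1}\cdot\begin{cases}\rho^{q+1},&\rho\le1,\\ \rho^{1-m-2\alpha}+\rho^q,&\rho\ge1,\end{cases}$$
where the term $\rho^q$ is absent if $q=-1$. Summing over dyadic shells with \eqref{shell}, we see that $\tilde R_s$ contributes $O(s^{\min\{1,\beta+2\alpha\}}|\log s|)$. The same summation bounds the main term by $C|\log s|$. This proves \eqref{u1}.

\smallskip
{\bf Step 2: the part of $u$ on $\Sigma$.} If $\alpha$ is an integer, then $\Phi_s$ vanishes near $\Sigma$ and $\langle u_2,\Phi_s\rangle=0$. Suppose that $\alpha$ is not an integer and that $u_2\ne0$. Let $j$ be the transversal order of $u_2$. By \cite[Theorem 2.3.5]{H}, we have locally
$$\langle u_2,\Phi\rangle=\sum_{|\nu|\le j}\langle\mu_\nu,\partial_t^\nu\Phi(\cdot,0)\rangle,$$
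where the $\mu_\nu$ are distributions in $y$. Lemma \ref{L32} then gives
\begin{equation}\label{u2}
\langle u_2,\Phi_s\rangle=s^{\beta-m-j}\big[(Y(\partial)\Psi)(0)+O(s)\big],\qquad Y(\tau)=\sum_{|\nu|=j}\langle\mu_\nu,\phi\rangle\tau^\nu .
\end{equation}
Choose the chart and $\phi$ so that $Y\ne0$. The number $(Y(\partial)\Psi)(0)$ is a nonzero multiple of $\int\psi\,Y(\partial)|t|^{-m-2\alpha}\,dt$. The function $Y(\partial)|t|^{-m-2\alpha}$ does not vanish identically in $\cC$. This is clear if $m=1$. If $m\ge2$, its vanishing would make $Y(\tau)|\tau|^{2\alpha}$ a polynomial, which is impossible. So we may choose $\psi$ with $(Y(\partial)\Psi)(0)\ne0$. Comparing \eqref{F}, \eqref{u1} and \eqref{u2}, we obtain
\begin{equation}\label{order}
j\le\beta-m .
\end{equation}

{\bf Step 3: logarithmic averages.} Now take $\phi\ge0$ and $\psi=\psi_0(|t|)\ge0$ on $\cC$, both nonzero. On $\cC$ we have $\Psi(t)=\Psi_0(|t|)$, where $\Psi_0$ is smooth on $[0,\infty)$. Let $b_n$ be the Taylor coefficients of $\Psi_0$ at $0$, and put
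$$H(\rho)=\rho^{m-\beta}\Big(\Psi_0(\rho)-\sum_{0\le n\le q}b_n\rho^n\Big),\qquad W(\rho)=\rho^{\beta+1-m}\int_{\{r=\rho\}}u\phi\,dS,$$
with $W(\rho)=0$ for $\rho\ge r_0$. By \eqref{rate2},
\begin{equation}\label{W}
\sup_{s>0}\int_s^{2s}|W|\,\frac{d\rho}\rho<\infty,\qquad\liminf_{s\to0}\int_s^{2s}W\,\frac{d\rho}\rho>0 .
\end{equation}
By the coarea formula, \eqref{F} and \eqref{u1} become
\begin{equation}\label{conv}
\int_0^\infty W(s\rho)H(\rho)\,\frac{d\rho}\rho=-F(s)-\langle u_2,\Phi_s\rangle+o(1).
\end{equation}
The right hand side is bounded, by \eqref{u2} and \eqref{order}.

Suppose that $\beta-m=q\ge0$ and $b_q\ne0$. Then $H+b_q1_{\{\rho>1\}}$ decays like a power at $0$ and at $\infty$. The left hand side of \eqref{conv} equals $-b_q\int_s^{r_0}W\,d\rho/\rho+O(1)$, and this is unbounded by \eqref{W}. So this case does not occur.

In all other cases $|H(\rho)|\le C\min\{\rho,1/\rho\}^\delta$ for some $\delta>0$, and $\langle u_2,\Phi_s\rangle\to0$. Indeed, in \eqref{u2} either $j<\beta-m$, or $j=q=\beta-m$ and all derivatives of $\Psi$ of order $q$ vanish at $0$.

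For $0<\lambda<m$, \eqref{model} and the symmetry of $(-\Delta_t)^\alpha$ give
$$\int_0^\infty\rho^{m-1-\lambda}\Psi_0\,d\rho=\kappa(\lambda)\,\Pi(\lambda),\qquad\Pi(\lambda)=\int_0^\infty\rho^{m-1-\lambda-2\alpha}\psi_0\,d\rho .$$
The function $\Pi$ is entire, and it is positive on $\R$. Subtracting the Taylor polynomial of $\Psi_0$ continues the left hand side meromorphically. The continuation is regular at $\lambda=\beta$, with value $\int_0^\infty H\,d\rho/\rho$. Hence $\kappa(\beta)$ is finite and
$$\int_0^\infty H\,\frac{d\rho}\rho=\kappa(\beta)\Pi(\beta).$$

Finally, fix a small $s_0$ and average \eqref{conv} over $s\in(\varepsilon,s_0)$ with respect to $ds/s$. By \eqref{W}, the averages of $W(s)$ converge to some $\bar W>0$ along a sequence $\varepsilon\to0$. The averages of $W(s\rho)$ differ from them by $O((1+|\log\rho|)/|\log\varepsilon|)$. In the limit we obtain
$$\bar W\,\kappa(\beta)\,\Pi(\beta)\le-\liminf_{s\to0}F(s)<0 .$$
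Therefore $\kappa(\beta)<0$.
\end{proof}

\begin{remark}
If $\alpha$ is an even integer, no assumption on the rate is needed: there is no continuous solution with $u\to+\infty$ at $\partial\Omega$. To see this, put $n=2\alpha$ and
$$\xi=\chi(d)\big[(d-\varepsilon)_+^{n-1}+K(d-\varepsilon)_+^n\big].$$
Take $K$ large, and then take $\chi\ge0$ supported in a thin collar where $u>0$. In the region where $\chi=1$, we have $\Delta^\alpha\xi\ge(n-1)!\,dS|_{\{d=\varepsilon\}}$. Hence
$$0\ge-\int u^p\xi\,dx=\langle\Delta^\alpha\xi,u\rangle\ge(n-1)!\int_{\{d=\varepsilon\}}u\,dS-C,$$
with $C$ independent of $\varepsilon$. This is impossible as $\varepsilon\to0$.
\end{remark}

\end{document}
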